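\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\title{Geometry of Griffiths domains in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider the bounded domains by which Griffiths uniformized Zariski neighborhoods in smooth algebraic varieties. We prove that their squeezing functions have a positive lower bound depending only on the dimension. This settles a question of Zimmer, whose two-dimensional case is due to Kuai, Liu and Wu. As an application, we determine the automorphism groups of these domains up to finite index, and we decide when two of them are biholomorphic. We also show that every smooth variety of dimension at least two has a basis of Zariski open sets that are quotients of uniformly squeezing domains with discrete automorphism group.
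\end{abstract}

\maketitle

\section{Introduction}

By the uniformization theorem, a smooth algebraic curve is covered by the unit disk once enough points have been removed. Griffiths \cite{Gr} found a counterpart in higher dimensions: each point of a smooth quasi-projective variety has a Zariski neighborhood $U$ whose universal cover is biholomorphic to a contractible bounded pseudoconvex domain. The neighborhood is the top of a tower
\begin{equation}\label{tower}
U=U_n\xrightarrow{\ p_n\ }U_{n-1}\longrightarrow\cdots\longrightarrow U_1\xrightarrow{\ p_1\ }U_0=\{\text{point}\}
\end{equation}
of families of hyperbolic curves. A variety with such a tower is called a \emph{hyperbolic polycurve} (see Section \ref{sec2}). We call the universal cover of any hyperbolic polycurve a \emph{Griffiths domain}. Examples are the polydisk, the universal covers of iterated Kodaira fibrations, and the Teichm\"uller spaces of punctured spheres.

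Much of the intrinsic geometry of a bounded domain $\Omega$ is controlled by its squeezing function $S_\Omega$. If $\inf S_\Omega>0$, then $\Omega$ is called \emph{holomorphic homogeneous regular} (HHR) or \emph{uniformly squeezing}, after Liu--Sun--Yau \cite{LSY} and Yeung \cite{Ye}. A bounded domain with a compact quotient is HHR, but a hyperbolic polycurve is usually not compact. The following question is due to Zimmer; see the introduction of \cite{KLW}, where it is cited as his Question 1.18.

\begin{pro}\label{pro}
Is every Griffiths domain HHR?
\end{pro}

Recently, Kuai, Liu and Wu \cite{KLW} answered it in dimension two, with the bound $S_\Omega\geq1/5$. They note that their argument uses that both the base and the fibers are one-dimensional. Our first result solves Problem \ref{pro} in all dimensions. It also applies to the squeezing function $T_\Omega$ modeled on the polydisk.

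\begin{thm}\label{main}
Let $\Omega$ be a Griffiths domain of dimension $n\geq1$. Then
\[
\min\{S_\Omega(z),T_\Omega(z)\}\geq\frac{1}{3\cdot2^{n-1}-2}
\]
for every $z\in\Omega$. In particular, $\Omega$ is HHR.
\end{thm}

The bound does not depend on the genera, the numbers of punctures or the monodromy of the tower. We deduce it from a pointwise inequality for a single family, over a base of any dimension.

\begin{thm}\label{relative}
Let $X\to B$ be a holomorphic family of hyperbolic curves. Suppose that the universal cover $\widetilde B$ is biholomorphic to a bounded domain in $\C^m$, $m\geq1$. Then $\widetilde X$ is biholomorphic to a bounded domain in $\C^{m+1}$, and for every $z\in\widetilde X$ lying over $b\in\widetilde B$ we have
\[
\frac1{S_{\widetilde X}(z)}\leq\frac2{S_{\widetilde B}(b)}+2,\qquad
\frac1{T_{\widetilde X}(z)}\leq\frac2{T_{\widetilde B}(b)}+2.
\]
\end{thm}

\begin{rmk}
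We take from \cite{KLW} the idea of choosing the reference fiber of Bers' construction anew at each point, using the principal normalization, and applying the Schwarz lemma in the base. Here the Schwarz lemma is applied on the complex lines of an almost extremal embedding of $\widetilde B$, and the resulting inequality can be iterated. For $n=2$ the bound improves from $1/5$ to $1/4$. We do not claim that the constant in Theorem \ref{main} is optimal. Some dependence on $n$ is necessary, since $S_{\D^n}\equiv1/\sqrt n$.
\end{rmk}

Together with the results of \cite{LSY,Ye}, Theorem \ref{main} gives the following.

\begin{cor}\label{metrics}
On a Griffiths domain of dimension $n$, the Carath\'eodory, Kobayashi, Bergman and K\"ahler--Einstein metrics are complete and mutually bi-Lipschitz, with constants depending only on $n$.
\end{cor}

Next we consider automorphisms. Forn\ae ss and Kim \cite[Problem 18]{FK} asked about the automorphism groups of Griffiths' domains. In dimension two the group is discrete unless the domain is the bidisk. Shabat \cite{Sh} proved this when the base or the fibers are compact, and the remaining case was settled in \cite{KLW}, with the ball excluded by a theorem of Imayoshi and Nishimura \cite{IN}. In higher dimensions, Nadel \cite{Na} and Frankel \cite{Fr} split a symmetric factor off the universal cover of a compact manifold with ample canonical bundle. Their theorem was extended in \cite{KLW} to contractible HHR domains with a finite volume quotient. By Theorem \ref{main} this extension applies to every Griffiths domain, and we prove that the symmetric factor is always a polydisk.

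\begin{thm}\label{aut}
Let $U$ be a hyperbolic polycurve of dimension $n$ with universal cover $\Omega$. Then a finite unramified cover of $U$ is biholomorphic to
\[
C_1\times\cdots\times C_k\times W,\qquad 0\leq k\leq n,
\]
where the $C_i$ are hyperbolic curves of finite type and $W$ is a complex manifold, possibly a point, with the following properties. If $Y$ is the universal cover of $W$, then $\Aut(Y)$ is discrete and contains $\pi_1(W)$ with finite index. Moreover,
\[
\Omega\cong\D^k\times Y,\qquad \Aut(\Omega)=\Aut(\D^k)\times\Aut(Y).
\]
\end{thm}

This leads to a classification of Griffiths domains.

\begin{cor}\label{classification}
Let $U,\Omega,k,W$ be as in Theorem \ref{aut}.
\begin{enumerate}
\item $\Aut(\Omega)$ is discrete if and only if no finite unramified cover of $U$ has a curve as a direct factor. In that case $\pi_1(U)$ has finite index in $\Aut(\Omega)$.
\item If $\Omega$ is homogeneous, or is biholomorphic to a bounded convex domain, then $\Omega\cong\D^n$ and $U$ is finitely covered by a product of curves.
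\item Let $\Omega^*,k^*,W^*$ be associated with a second hyperbolic polycurve. Then $\Omega\cong\Omega^*$ if and only if $k=k^*$ and $W,W^*$ have biholomorphic finite unramified covers.
\end{enumerate}
\end{cor}

Finally, the disk factors can always be removed by shrinking the neighborhood. This gives a stronger form of Griffiths' uniformization theorem.

\begin{thm}\label{basis}
Let $M$ be an irreducible smooth quasi-projective variety of dimension $n\geq2$. Then every point of $M$ has a basis of Zariski neighborhoods $U$ such that $\widetilde U$ is a contractible bounded HHR domain, $\Aut(\widetilde U)$ is discrete, and $\pi_1(U)$ has finite index in $\Aut(\widetilde U)$.
\end{thm}

The paper is arranged in the following way. Section \ref{sec2} collects definitions and known results. In Section \ref{sec3} we normalize the Bers fiber space at a given point. Theorem \ref{main} and Theorem \ref{relative} are proved in Section \ref{sec4}, and the results on automorphisms in Section \ref{sec5}.

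\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{enumerate}
\item $\D$, $\B^n$ and $\D^n$ are the unit disk, the unit ball and the unit polydisk. The symbol $\cong$ between complex manifolds means biholomorphic.
\item Manifolds are connected unless they occur as divisors, and $\widetilde X$ is the universal cover of $X$.
\item $\Aut_0(X)$ is the identity component of the automorphism group $\Aut(X)$.
\item $\mathcal T_{g,r}$ and $\Mod_{g,r}$ are the Teichm\"uller space and the mapping class group of a surface of genus $g$ with $r$ punctures. Mapping classes may permute the punctures.
\item The complete K\"ahler--Einstein metric of a bounded pseudoconvex domain \cite{MY} is normalized to have Einstein constant $-1$.
\end{enumerate}

\subsection{Hyperbolic polycurves}

\begin{defn}
Let $2g-2+r>0$. A \emph{holomorphic family of hyperbolic curves} of type $(g,r)$ over a complex manifold $B$ is a map $X=\overline X\setminus E\to B$ of the following kind. The map $\overline X\to B$ is a proper holomorphic submersion whose fibers are curves of genus $g$, and $E\subset\overline X$ is a smooth divisor that is an unramified $r$-sheeted cover of $B$. The family is \emph{algebraic} if all these data are quasi-projective.

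A \emph{hyperbolic polycurve} is a variety with a tower \eqref{tower} in which each $p_j$ is an algebraic family of hyperbolic curves, say of type $(g_j,r_j)$.
\end{defn}

The next theorem is the algebraic part of Griffiths' construction \cite{Gr}; compare Artin's good neighborhoods \cite{Ar}.

\begin{thm}\label{griffiths}
Every point of a smooth quasi-projective variety has a basis of Zariski neighborhoods that are hyperbolic polycurves.
\end{thm}

Let $\overline C$ be the fiber of $\overline X$ over $b\in B$. The \emph{Kodaira--Spencer map} at $b$ is the differential of a local classifying map from $B$ to $\mathcal T_{g,r}$. A vector $\xi\in T_bB$ lies in its kernel exactly when $\xi$ lifts to a holomorphic section of $T\overline X|_{\overline C}$ that is tangent to $E$. Such a lift is unique, because $2g-2+r>0$.

\subsection{Squeezing functions}

Let $\Omega$ be biholomorphic to a bounded domain in $\C^n$. Following \cite{DGZ} and \cite{GP}, we set
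\begin{align*}
S_\Omega(z)&=\sup\{\rho:\ \rho\B^n\subset f(\Omega)\subset\B^n\text{ for some }f\},\\
T_\Omega(z)&=\sup\{\rho:\ \rho\D^n\subset f(\Omega)\subset\D^n\text{ for some }f\},
\end{align*}
where $f$ runs over the injective holomorphic maps $\Omega\to\C^n$ with $f(z)=0$. Both functions are positive and biholomorphically invariant.

\begin{thm}[\cite{LSY}, {\cite[Theorems 1 and 2]{Ye}}]\label{yeung}
Suppose $S_\Omega\geq c>0$. Then $\Omega$ is pseudoconvex. Its Carath\'eodory, Kobayashi, Bergman and K\"ahler--Einstein metrics are complete and mutually bi-Lipschitz, with constants depending only on $c$ and $n$.
\end{thm}

The following results of Kuai, Liu and Wu are used only in Section \ref{sec5}.

\begin{thm}[{\cite[Theorems 1 and 2]{KLW}}]\label{klw}
Let $\Omega$ be a bounded pseudoconvex domain whose quotient by some discrete subgroup of $\Aut(\Omega)$ has finite K\"ahler--Einstein volume.
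\begin{enumerate}
\item If $\Omega$ is convex, then it is biholomorphic to a bounded symmetric domain.
\item If $\Omega$ is contractible and HHR, then $\Omega\cong D\times Y$, where $D$ is a bounded symmetric domain and $Y$ is a contractible complex manifold with discrete automorphism group. Either factor may be a point.
\end{enumerate}
\end{thm}

\section{Bers fiber spaces}\label{sec3}

Let $G$ be a torsion-free Fuchsian group acting on $\D$ such that $G\backslash\D$ has type $(g,r)$. Extend a Beltrami coefficient $\mu$ for $G$ by zero outside $\D$. Let $f^\mu$ be the quasiconformal homeomorphism of $\C$ with coefficient $\mu$ that has the principal normalization
\begin{equation}\label{principal}
f^\mu(\zeta)=\zeta+O(1/\zeta),\qquad\zeta\to\infty.
\end{equation}
The restriction of $f^\mu$ to $\{|\zeta|\geq1\}$ depends only on the class $t\in\mathcal T_{g,r}$ of $\mu$, and we denote it by $f_t$. For fixed $\zeta$, the function $t\mapsto f_t(\zeta)$ is holomorphic \cite{AB}. Let $\Delta_t=f^\mu(\D)$ be the interior of the Jordan curve $f_t(\partial\D)$. The \emph{Bers fiber space} is
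\[
\mathcal F(G)=\{(t,w)\in\mathcal T_{g,r}\times\C:\ w\in\Delta_t\}.
\]
One often normalizes $f^\mu$ by fixing three points instead. The two normalizations differ by a M\"obius map determined by the $2$-jet at $\infty$. This map depends holomorphically on $t$, so the two fiber spaces are biholomorphic over $\mathcal T_{g,r}$.

We recall the classical properties of this space (see \cite{Be,Nag}).

\begin{thm}\label{bers}
\hfill
\begin{enumerate}
\item $\mathcal F(G)$ is open in $\mathcal T_{g,r}\times\C$, and is homeomorphic over $\mathcal T_{g,r}$ to $\mathcal T_{g,r}\times\D$. It is a holomorphic covering space of the universal family of curves of type $(g,r)$ over $\mathcal T_{g,r}$. Over the point $[0]$ the covering is $\D\to G\backslash\D$.
\item A holomorphic family of type $(g,r)$ with trivial monodromy in $\Mod_{g,r}$ is the pullback of the universal family by a holomorphic map to $\mathcal T_{g,r}$. The marking of one fiber may be prescribed.
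\end{enumerate}
\end{thm}

By \eqref{principal} and the classical estimate for univalent functions on the exterior of the disk \cite[Chapter 1]{Po}, the complement of $f_t(\{|\zeta|>1\})$ in $\C$ lies in $\{|w|\leq2\}$. Since $\Delta_t$ is open, we obtain
\begin{equation}\label{koebe}
\Delta_t\subset2\D,\qquad |f_t(\zeta)|\leq2\quad(|\zeta|=1).
\end{equation}

\begin{proposition}\label{model}
Let $X\to B$ be a holomorphic family of type $(g,r)$, and let $z\in\widetilde X$ lie over $b\in\widetilde B$. Then there are a group $G$ as above, a holomorphic map $\tau:\widetilde B\to\mathcal T_{g,r}$ with $\tau(b)=[0]$, and a biholomorphism
\[
\widetilde X\cong\{(x,w)\in\widetilde B\times\C:\ w\in\Delta_{\tau(x)}\}
\]
that sends $z$ to $(b,0)$. Moreover, $\widetilde X$ is homeomorphic to $\widetilde B\times\D$.
\end{proposition}

\begin{proof}
Let $X'$ be the pullback of $X$ to $\widetilde B$, and let $z'\in X'$ be the image of $z$. Uniformize the fiber of $X'$ over $b$ as $G\backslash\D$, in such a way that $0$ projects to $z'$. As $\widetilde B$ is simply connected, Theorem \ref{bers}(2) gives a classifying map $\tau$ with $\tau(b)=[0]$. By Theorem \ref{bers}(1), the pullback $\tau^*\mathcal F(G)$ covers $X'$ and is homeomorphic to $\widetilde B\times\D$. Thus $\tau^*\mathcal F(G)$ and $\widetilde X$ are both universal covers of $X'$. The points $(b,0)$ and $z$ both lie over $z'$, so some isomorphism of these covers matches them.
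\end{proof}

\section{Geometry of Griffiths domains}\label{sec4}

The aim of this section is to prove Theorem \ref{relative} and Theorem \ref{main}. We start with an embedding lemma that holds for an arbitrary norm on the base.

\begin{lemma}\label{cone}
Let $X\to B$, $z$ and $b$ be as in Proposition \ref{model}, with $\dim B=m$. Let $\|\cdot\|$ be a complex norm on $\C^m$. Suppose $\varphi:\widetilde B\to\C^m$ is an injective holomorphic map with $\varphi(b)=0$ and
\begin{equation}\label{sandwich}
\{\|u\|<1\}\subset\varphi(\widetilde B)\subset\{\|u\|<R\}.
\end{equation}
Then there is an injective holomorphic map $\Phi:\widetilde X\to\C^m\times\C$ with $\Phi(z)=0$ and
\[
\left\{(u,v):\|u\|+|v|<\tfrac12\right\}\subset\Phi(\widetilde X)\subset\{\|u\|<R\}\times\D.
\]
\end{lemma}

\begin{proof}
In the model of Proposition \ref{model}, define
\[
\Phi(x,w)=\left(\varphi(x),\frac w2\right).
\]
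This map is injective and holomorphic, and $\Phi(z)=0$. The second inclusion follows from \eqref{koebe}.

For $\|u\|<1$ and $|\zeta|=1$, put
\[
h(u,\zeta)=\tfrac12f_{\tau(\varphi^{-1}(u))}(\zeta).
\]
The function $h$ is holomorphic in $u$ and continuous in $\zeta$, with $|h|\leq1$ and $h(0,\zeta)=\zeta/2$. By the Cauchy estimates it is jointly continuous. The slice of $\Phi(\widetilde X)$ over $u$ is the interior of the Jordan curve $h(u,\partial\D)$.

\smallskip
\noindent\textbf{Claim}: If $\|u\|<\frac12$ and $|\zeta|=1$, then $|h(u,\zeta)|\geq\frac12-\|u\|$.
\smallskip

\noindent\emph{Proof of Claim}: We may assume $s=\|u\|>0$. The function $H(\lambda)=h(\lambda u/s,\zeta)$ is holomorphic on $\D$, with $|H|\leq1$ and $|H(0)|=\frac12$. Hence $H(\D)\subset\D$. By the Schwarz--Pick lemma, the pseudo-hyperbolic distance from $H(0)$ to $H(s)$ is at most $s$. Therefore
\[
|h(u,\zeta)|=|H(s)|\geq\frac{\frac12-s}{1-\frac s2}\geq\frac12-s,
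\]
which proves the claim.
\smallskip

Let $P=\{\|u\|+|v|<\frac12\}$. By the claim, $v\notin h(u,\partial\D)$ for all $(u,v)\in P$. So the winding number of $h(u,\cdot)$ around $v$ is a continuous integer-valued function on the convex set $P$. It equals $1$ at the origin, hence everywhere on $P$. Thus $v$ lies in the interior of $h(u,\partial\D)$, and $P\subset\Phi(\widetilde X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
First let $\|\cdot\|$ be the Euclidean norm, and fix $R>1/S_{\widetilde B}(b)$. After a dilation, the definition of $S_{\widetilde B}(b)$ gives a map $\varphi$ satisfying \eqref{sandwich}. The map $\Phi$ of Lemma \ref{cone} then realizes $\widetilde X$ as a bounded domain. Multiply its last coordinate by $\sqrt R$. The new image lies in the ball of radius $\sqrt{R^2+R}$ about $0$, and contains the set $\{\|u\|+|v|/\sqrt R<\frac12\}$. By the Cauchy--Schwarz inequality,
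\[
\|u\|+\frac{|v|}{\sqrt R}\leq\sqrt{1+\frac1R}\,\sqrt{\|u\|^2+|v|^2}.
\]
So the image contains the ball of radius $\frac12(1+1/R)^{-1/2}$ about $0$. Taking the ratio of the two radii, we get
\[
\frac1{S_{\widetilde X}(z)}\leq2\sqrt{R^2+R}\,\sqrt{1+\frac1R}=2R+2.
\]
The first inequality follows as $R$ decreases to $1/S_{\widetilde B}(b)$.

Now let $\|\cdot\|$ be the maximum norm, fix $R>1/T_{\widetilde B}(b)$, and choose $\varphi$ and $\Phi$ in the same way. This time multiply the last coordinate by $R$. The new image lies in $R\D^{m+1}$ and contains $\{\|u\|+|v|/R<\frac12\}$. The latter set contains $\rho\D^{m+1}$ with $\rho=R/(2R+2)$. Hence $1/T_{\widetilde X}(z)\leq2R+2$, and we let $R$ decrease to $1/T_{\widetilde B}(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega=\widetilde U$ with $U$ as in \eqref{tower}, and put $\Omega_j=\widetilde U_j$. We have $\Omega_1\cong\D$, so by Theorem \ref{relative} each $\Omega_j$ is biholomorphic to a bounded domain. Let
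\[
a_j=\sup_{z\in\Omega_j}\max\left\{\frac1{S_{\Omega_j}(z)},\frac1{T_{\Omega_j}(z)}\right\}.
\]
Then $a_1=1$, and Theorem \ref{relative} gives $a_j+2\leq2(a_{j-1}+2)$. Therefore $a_n\leq3\cdot2^{n-1}-2$.
\end{proof}

Corollary \ref{metrics} is now immediate from Theorem \ref{yeung}. We close the section by checking the other hypotheses of Theorem \ref{klw}(2). Contractibility and the volume estimate go back to \cite{Gr}.

\begin{lemma}\label{volume}
Let $U$ be a hyperbolic polycurve. Then $\widetilde U$ is contractible, and $U$ has finite volume for the metrics induced by the K\"ahler--Einstein metric and the Bergman metric of $\widetilde U$.
\end{lemma}

\begin{proof}
By Proposition \ref{model} and induction, $\widetilde U$ is homeomorphic to $\D^n$. Choose a smooth compactification of $U$ whose boundary is a normal crossing divisor. Each of its points is the center of a coordinate polydisk $Q$ with $Q\cap U=(\D\setminus\{0\})^l\times\D^{n-l}$. By the Schwarz lemma for volume forms \cite{MY}, the K\"ahler--Einstein volume form is bounded on $Q\cap U$ by a constant times the product Poincar\'e volume form. The latter has finite integral over the concentric polydisk of half the radius. Finitely many of these smaller polydisks cover the compactification, so the K\"ahler--Einstein volume is finite. The statement for the Bergman metric follows from Corollary \ref{metrics}.
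\end{proof}

\section{Biholomorphism-type of Griffiths domains}\label{sec5}

Here we prove Theorem \ref{aut}, Corollary \ref{classification} and Theorem \ref{basis}. Throughout, $U$ is a hyperbolic polycurve with tower \eqref{tower}, $\Omega=\widetilde U$ and $\Gamma=\pi_1(U)$. We will use the following known facts.

\begin{enumerate}
\item[(a)] An irreducible lattice in $\Aut_0(D)$, where $D$ is a bounded symmetric domain of rank at least two, has finite abelianization \cite[Chapter IV]{Ma}.
\item[(b)] A non-cocompact lattice in $\Aut(\B^m)$, $m\geq2$, contains a lattice of the Heisenberg group of dimension $2m-1$ \cite{GR}. This subgroup is nilpotent and is not virtually abelian.
\item[(c)] A compact quotient of $\B^m$, $m\geq2$, by a torsion-free lattice has no holomorphic submersion onto a compact Riemann surface \cite[Corollary 2]{KM}.
\item[(d)] Solvable subgroups of $\Mod_{g,r}$ are virtually abelian \cite{BLM}. If $C$ is a hyperbolic curve of type $(g,r)$, then the point-pushing map $\pi_1(C)\to\Mod_{g,r+1}$ and the natural map $\Mod_{g,r}\to\operatorname{Out}(\pi_1(C))$ are injective \cite{FM}.
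\end{enumerate}

Since every $U_j$ is aspherical, the tower gives exact sequences
\[
1\longrightarrow F_j\longrightarrow\pi_1(U_j)\longrightarrow\pi_1(U_{j-1})\longrightarrow1,
\]
where $F_j$ is the fundamental group of a fiber of $p_j$. Each $F_j$ is a torsion-free Fuchsian lattice. In such a group roots are unique, and a nontrivial normal subgroup has trivial centralizer.

\begin{lemma}\label{group}
\hfill
\begin{enumerate}
\item Every nontrivial subgroup of $\Gamma$ surjects onto $\mathbb Z$.
\item Every nilpotent subgroup of $\Gamma$ is virtually abelian.
\item Every finite index subgroup of $\Gamma$ has trivial center.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nontrivial subgroup $H\leq\Gamma$, call the least $j$ for which $H$ has nontrivial image in $\pi_1(U_j)$ the \emph{level} of $H$. This image is contained in $F_j$.

(1) A nontrivial subgroup of $F_j$ is free or is the fundamental group of a closed orientable hyperbolic surface. In both cases it surjects onto $\mathbb Z$.

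(2) Consider the family over $U_j$ whose fiber at $x$ is $p_j^{-1}(p_j(x))\setminus\{x\}$. Its monodromy $\pi_1(U_j)\to\Mod_{g_j,r_j+1}$ restricts on $F_j$ to the point-pushing map, which is injective by (d). Together these monodromies give a homomorphism
\[
\Gamma\longrightarrow\prod_{j=1}^n\Mod_{g_j,r_j+1}.
\]
A subgroup of level $j$ has nontrivial image in the $j$-th factor, so this homomorphism is injective. By (d), a nilpotent subgroup has virtually abelian image in each factor. Hence it is virtually abelian.

(3) Suppose the center is nontrivial, of level $j$. Its image in $F_j$ centralizes a finite index subgroup of $F_j$. By uniqueness of roots it centralizes all of $F_j$, which is impossible.
\end{proof}

The next proposition is the main step towards Theorem \ref{aut}.

\begin{proposition}\label{factor}
Let $D$ be a bounded symmetric domain of positive dimension, $L\leq\Aut_0(D)$ a torsion-free irreducible lattice, and $V=L\backslash D$. If a finite unramified cover of $U$ is biholomorphic to $V\times Z$ for some complex manifold $Z$, then $D\cong\D$.
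\end{proposition}

\begin{proof}
The group $L$ embeds in $\Gamma$. By Lemma \ref{group}(1) and (a), $D$ has rank one, that is, $D\cong\B^m$. Suppose $m\geq2$. Then $V$ is compact, by Lemma \ref{group}(2) and (b).

Let $q_j:V\times Z\to U_j$ be the covering map followed by the projections of the tower. Each $q_j$ is a holomorphic submersion. Let $j$ be the least index such that $q_j$ is nonconstant on some slice $V\times\{y\}$, and fix such a point $y$. This index exists and is positive, because $q_n$ is a covering and $q_0$ is constant. By minimality, $q_{j-1}$ does not depend on the variable in $V$. So $\psi=q_j(\cdot,y)$ is a nonconstant holomorphic map from $V$ to a single fiber $C$ of $p_j$. Its image is open and compact. Hence $\psi$ is onto, and $C$ is compact of genus at least two.

\smallskip
\noindent\textbf{Claim}: $\psi:V\to C$ is a submersion.
\smallskip

\noindent\emph{Proof of Claim}: Write $q_{j-1}(x,y')=\beta(y')$ with $\beta:Z\to U_{j-1}$, and let $\eta\in\ker d\beta_y$. For each $x\in V$, the vector
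\[
\sigma_\eta(x)=(dq_j)_{(x,y)}(0,\eta)
\]
is killed by $dp_j$. Thus $\sigma_\eta$ is a holomorphic section of $\psi^*TC$. Choose a nonzero holomorphic $1$-form $\alpha$ on $C$. The function $x\mapsto\alpha_{\psi(x)}(\sigma_\eta(x))$ is holomorphic on the compact manifold $V$, hence constant. Since $\alpha$ has a zero and $\psi$ is onto, the constant is $0$. As $\alpha_{\psi(x)}\neq0$ on a dense subset of $V$, we conclude that $\sigma_\eta\equiv0$.

Now let $x\in V$ and $e\in T_{\psi(x)}C$. Because $q_j$ is a submersion, we have $e=(dq_j)_{(x,y)}(\xi,\eta)$ for some $(\xi,\eta)$. Applying $dp_j$ gives $d\beta_y(\eta)=0$. Therefore $e=d\psi_x(\xi)+\sigma_\eta(x)=d\psi_x(\xi)$, which proves the claim.
\smallskip

The claim contradicts (c). Hence $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
The case $n=1$ is clear. Otherwise Theorem \ref{main}, Lemma \ref{volume} and Theorem \ref{klw}(2) allow us to write $\Omega=D\times Y$, with $D$ symmetric, $Y$ contractible and $\Aut(Y)$ discrete. We first pass from this splitting to a splitting of a finite cover of $U$. This part of the argument is standard; compare \cite{Fr,KLW}. Volumes will refer to the Bergman metric of $\Omega$, which is the product of the Bergman metrics of $D$ and $Y$.

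Both factors are Kobayashi hyperbolic. By Cartan's theorem on products \cite[Section 5.4]{Ko},
\[
\Aut_0(\Omega)=\Aut_0(D)\times\Aut_0(Y)=\Aut_0(D).
\]
An automorphism of $\Omega$ normalizes this group, so it permutes the orbits $D\times\{y\}$. It is an isometry, so it also permutes the orthogonal slices $\{x\}\times Y$. Hence
\begin{equation}\label{product}
\Aut(\Omega)=\Aut(D)\times\Aut(Y).
\end{equation}
The discrete group $\Aut(Y)$ is countable and acts properly on $Y$ \cite[Section 5.4]{Ko}. The fixed set of each nontrivial element is a proper analytic subset. So some point has trivial stabilizer, and it has a neighborhood $N\subset Y$ whose translates under $\Aut(Y)$ are pairwise disjoint.

The manifold $\big((\Gamma\cap\Aut(D))\backslash D\big)\times N$ is an open subset of $U$, and therefore has finite volume by Lemma \ref{volume}. Since $\Aut(D)$ has finitely many components, $\Gamma_0=\Gamma\cap\Aut_0(D)$ is a lattice in $\Aut_0(D)$. The projection of $\Gamma$ to $\Aut(D)$ normalizes $\Gamma_0$. By the Borel density theorem, the normalizer of $\Gamma_0$ is discrete, so it contains $\Gamma_0$ with finite index. Furthermore, there are a decomposition $D=D_1\times\cdots\times D_k$ and irreducible lattices $L_i\leq\Aut_0(D_i)$ such that $L=L_1\times\cdots\times L_k$ has finite index in $\Gamma_0$ (see \cite[Chapter V]{Ra} for both facts). We take $k=0$ if $D$ is a point.

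Let $\Gamma'$ consist of the elements of $\Gamma$ whose projection to $\Aut(D)$ lies in $L$. It has finite index in $\Gamma$. Since $L\leq\Gamma$, we have
\[
\Gamma'=L_1\times\cdots\times L_k\times\Lambda,\qquad\Lambda=\Gamma\cap\Aut(Y).
\]
Each of these groups acts freely on its own factor, because $\Gamma$ acts freely on $\Omega$. Thus
\[
\Gamma'\backslash\Omega=C_1\times\cdots\times C_k\times W,\qquad C_i=L_i\backslash D_i,\quad W=\Lambda\backslash Y.
\]
The groups $L_i$ are torsion-free by Lemma \ref{group}(1). So Proposition \ref{factor} gives $D_i\cong\D$ for every $i$. Then $C_i$ is a hyperbolic Riemann surface of finite area, hence of finite type, and \eqref{product} becomes $\Aut(\Omega)=\Aut(\D^k)\times\Aut(Y)$.

Finally, $W$ has finite volume because $\Gamma'\backslash\Omega$ does. Distinct cosets $\Lambda\gamma$ in $\Aut(Y)$ give disjoint isometric copies of $N$ in $W$. Hence $\Lambda=\pi_1(W)$ has finite index in $\Aut(Y)$.
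\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
(1) If no finite unramified cover of $U$ has a curve as a factor, then $k=0$. So $\Omega=Y$, and $\pi_1(W)\leq\pi_1(U)$ has finite index in the discrete group $\Aut(\Omega)$. Conversely, if $C\times Z$ covers $U$ and $C$ is a curve, then $\Omega\cong\widetilde C\times\widetilde Z$. Since $\Omega$ is bounded, $\widetilde C\cong\D$, and $\Aut(\Omega)$ is not discrete.

(2) In the convex case $\Omega$ is homogeneous, by Lemma \ref{volume} and Theorem \ref{klw}(1). If $\Omega$ is homogeneous, then the countable group $\Aut(Y)$ acts transitively on $Y$. So $Y$ is a point and $k=n$.

(3) A biholomorphism $\Omega\to\Omega^*$ conjugates $\Aut_0(\D^k)$ to $\Aut_0(\D^{k^*})$. Hence $k=k^*$, and the orbit spaces $\widetilde W$ and $\widetilde{W^*}$ are biholomorphic. After identifying both with $Y$, the groups $\pi_1(W)$ and $\pi_1(W^*)$ have finite index in $\Aut(Y)$. Their intersection defines a common finite unramified cover. The converse follows by passing to universal covers.
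\end{proof}

For Theorem \ref{basis} we need a condition for discreteness that can be checked at one point.

\begin{proposition}\label{ks}
Let $n\geq2$. If the Kodaira--Spencer map of $p_n:U\to U_{n-1}$ is injective at some point, then $\Aut(\Omega)$ is discrete.
\end{proposition}

\begin{proof}
Suppose $\Aut(\Omega)$ is not discrete. By Corollary \ref{classification}(1), some finite unramified cover of $U$ is a product $U'=Z_1\times Z_2$ of manifolds of positive dimension. Write $\pi_1(U')=A_1\times A_2$ accordingly, and let $q:U'\to U_{n-1}$ be the induced submersion. The components of the fibers of $q$ are curves of finite type, with fundamental group $F=F_n\cap\pi_1(U')$. This group is normal in $\pi_1(U')$ and has finite index in $F_n$.

The groups $F\cap A_1$ and $F\cap A_2$ are commuting normal subgroups of the Fuchsian lattice $F$. So one of them is trivial, say $F\cap A_2$. As $[F,A_2]\subset F\cap A_2$, the group $A_2$ centralizes $F$. This has two consequences.

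First, the projection of $F$ to $A_2$ is central in $\pi_1(U')$, hence trivial by Lemma \ref{group}(3). So the projection to $Z_2$ of any component of a fiber of $q$ lifts to $\widetilde Z_2$. Now $\widetilde Z_2$ embeds in the bounded domain $\Omega$, and bounded holomorphic functions on a curve of finite type are constant. Thus $\ker dq\subset TZ_1$, and $dq$ is injective on $TZ_2$ at every point.

Second, $A_2$ centralizes $F_n$, by uniqueness of roots. By (d), the pullback of the family $p_n$ to any slice $\{x\}\times Z_2$ has trivial monodromy. It is therefore classified by a holomorphic map $Z_2\to\mathcal T_{g_n,r_n}$. The target is a bounded domain or a point. Bounded holomorphic functions on $Z_2$ are constant, since they pull back to the quasi-projective manifold $U'$. So the classifying map is constant, and the Kodaira--Spencer map vanishes on $dq(TZ_2)$.

As $q$ is onto, the Kodaira--Spencer map has a nonzero kernel at every point of $U_{n-1}$. This contradicts the hypothesis.
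\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $x\in M$. By Theorem \ref{griffiths}, any Zariski neighborhood of $x$ contains a hyperbolic polycurve $X$ with $x\in X$. Write its top family as $X=\overline X\setminus E$, with projection $p:\overline X\to B$. Put $b=p(x)$ and $\overline C=p^{-1}(b)$. We will remove further divisors so that the Kodaira--Spencer map at $b$ becomes injective.

Take two general sections of a very ample line bundle on $\overline X$. They have no common zero on $\overline C$. Since $p$ is proper, their ratio $t$ is a morphism to $\mathbb P^1$ over a Zariski neighborhood of $b$, and $t|_{\overline C}$ is nonconstant. Choose distinct regular values $c_1,\dots,c_{n-1}\in\C$ of $t|_{\overline C}$ outside $t((E\cap\overline C)\cup\{x\})$. Choose also points $y_i\in\overline C$ with $t(y_i)=c_i$, and algebraic local parameters $s_1,\dots,s_{n-1}$ of $B$ vanishing at $b$. For $\lambda>0$, define
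\[
H_i=\{t=c_i+\lambda\,s_i\circ p\},\qquad i=1,\dots,n-1.
\]
The divisors $E,H_1,\dots,H_{n-1}$ meet $\overline C$ transversally, in disjoint sets that do not contain $x$. By properness, their union is a finite unramified cover of a Zariski neighborhood $B'$ of $b$. By Theorem \ref{griffiths} we may take $B'$ to be a hyperbolic polycurve. Then
\[
U=p^{-1}(B')\setminus(E\cup H_1\cup\cdots\cup H_{n-1})
\]
is a hyperbolic polycurve with $x\in U\subset X$.

Let $K\subset T_bB$ be the kernel of the Kodaira--Spencer map of $X\to B$. Each $\xi\in K$ has a unique holomorphic lift $\widehat\xi$ along $\overline C$ that is tangent to $E$. The maps $\ell_i(\xi)=dt_{y_i}(\widehat\xi(y_i))$ are linear on $K$ and do not depend on $\lambda$. Suppose $\xi$ lies in the kernel of the Kodaira--Spencer map of $U\to B'$. Then $\xi\in K$, and by uniqueness $\widehat\xi$ is tangent to each $H_i$. Hence
\[
\ell_i(\xi)=\lambda\,ds_i(\xi),\qquad i=1,\dots,n-1.
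\]
The $ds_i$ form a basis of $T_b^*B$, so for large $\lambda$ these equations force $\xi=0$. For such $\lambda$, Proposition \ref{ks} shows that $\Aut(\widetilde U)$ is discrete. The other assertions follow from Theorem \ref{main}, Lemma \ref{volume} and Corollary \ref{classification}(1).
\end{proof}

\end{document}
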